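\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\myclaim}[2]{\begin{quotation}\noindent\emph{Claim.} #1\\[2mm]
\emph{Proof of claim.} #2\hfill{\footnotesize$\Box$}\end{quotation}}
\newcommand{\defproblem}[3]{\begin{quotation}\noindent\textsc{#1}\\
\textbf{Input:} #2\\ \textbf{Question:} #3\end{quotation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\etsp}{\textsc{Euclidean TSP}}
\newcommand{\ssum}{\textsc{Subset Sum}}
\newcommand{\sdec}{\textsc{Syndrome Decoding}}

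\title{Tight Lower Bounds for Euclidean TSP in the Plane without ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\etsp{} in the plane can be solved in $2^{O(\sqrt n)}$ time, and it can be approximated
within a factor $1+\eps$ in $2^{O(1/\eps)}n\log n$ time. These bounds were shown to be optimal
under ETH and Gap-ETH, respectively. Both hypotheses have now been refuted, and the lower
bounds that remain are not tight. We prove that both running times are nevertheless optimal,
up to constant factors in the exponent, unless \ssum{} and the decoding of binary linear codes can
both be done in subexponential time. No gap hypothesis is needed, because our reduction creates the gap
itself, at the cost of a constant factor in area. The same lower bounds hold for
\textsc{Independent Set}, \textsc{Vertex Cover} and TSP in planar graphs.
\end{abstract}

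\section{Introduction}
In \etsp{} we want to find a shortest closed tour through $n$ given points in~$\mathbb{R}^d$.
The problem is NP-hard already for $d=2$~\cite{GGJ,Pap}, but geometry helps a great deal in solving it.
Kann~\cite{Kann} and Hwang, Chang and Lee~\cite{HCL} solved the planar case in $n^{O(\sqrt n)}$ time,
and Smith and Wormald~\cite{SW} extended this to higher dimensions. De Berg, Bodlaender,
Kisfaludi-Bak and Kolay~\cite{BBKK} removed the logarithm from the exponent and obtained running time
$2^{O(n^{1-1/d})}$. The work on approximation schemes that began with Arora~\cite{Arora} and
Mitchell~\cite{Mitchell} led to the scheme of Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW},
which runs in $2^{O(1/\eps^{d-1})}n\log n$ time.

Until recently both exponents were considered final. The Exponential Time Hypothesis
(ETH)~\cite{IPZ} excludes an exact algorithm with running time
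$2^{o(n^{1-1/d})}$~\cite{BBKMZ}, and the stronger Gap-ETH excludes an approximation scheme with
running time $2^{o(1/\eps^{d-1})}n^{O(1)}$~\cite{KNW}. The situation for other planar and geometric
approximation schemes was similar. Marx~\cite{Marx} derived almost tight bounds from ETH,
while the tight bounds needed Gap-ETH~\cite{CKO}.

In October 2026, two manuscripts~\cite{OpenAI,Anthropic} refuted ETH, and hence Gap-ETH, by solving
3-SAT on $k$ variables in $2^{O(k\log\log k/\sqrt{\log k})}$ time. The MIT Hardness Group~\cite{MIT}
showed that the existing reductions still give lower bounds under the older Satisfiability Hypothesis
(SH), which says that CNF formulas of length $\lambda$ cannot be decided in $O(2^{\lambda^{1-\alpha}})$ time
for any $\alpha>0$. For \etsp{} this excludes running time $2^{O(n^{1-1/d-\alpha})}$. Lower bounds for
approximation schemes suffer the same polynomial loss in the exponent; see for instance~\cite{Bartlmae}.
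Such bounds do not distinguish $2^{\sqrt n}$ from $2^{\sqrt n/\log n}$, and a polylogarithmic saving in the exponent is
exactly what the new algorithms achieve for 3-SAT. Thus the question
answered in~\cite{BBKK} is open again: is $2^{\Theta(\sqrt n)}$ the complexity of \etsp{} in the plane?
And is $2^{\Theta(1/\eps)}$ the cost of approximating it?

\paragraph{Our contribution.}
We answer both questions affirmatively, assuming that at least one of two classical problems requires exponential time.
In \ssum{} we are given $a\in\Z^k$ and $t\in\Z$, and we ask for $z\in\{0,1\}^k$ with $a\cdot z=t$.
In \sdec{}~\cite{BMT} we ask for a solution of a given Hamming weight to a system of linear equations in $k$ variables over~$\F$.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for every $\delta>0$. Suppose that \etsp{} on
$n$ points in the plane can be solved in $O(2^{\delta\sqrt n})$ time, or that it has a
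$(1+\eps)$-approximation scheme with running time $2^{\delta/\eps}n^{O(1)}$. Then \ssum{} and \sdec{}
on $k$ variables both have bounded-error randomized algorithms with running time
$2^{c\delta k}\lambda^{O(1)}$, where $\lambda$ is the input length.
\end{theorem}

The two problems have been studied for more than fifty years~\cite{HS,Prange}, and the security of
code-based cryptography rests on the second. To our knowledge, all algorithms for them still take
$2^{\Omega(k)}$ time. The algorithms that refute ETH work by contracting a tensor network with $O(k)$ wires,
and no suitable network is known for a dense linear system. On the other hand, randomized ETH implied
that both problems need exponential time. Our assumption is therefore weaker than that hypothesis, and
Theorem~\ref{thm:main} also shows that Gap-ETH was never needed for the planar approximation bound.
Our result is tight in the plane only. We do not settle the case $d\geq3$; see Section~\ref{sec:concl}.

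The proof starts from the folklore observation that an array of $O(k)\times O(k)$ full adders can verify a
solution to \ssum. This suffices for the bound on exact algorithms. It gives nothing for approximation,
however, since a single faulty adder can make the array accept. To get a tight bound we need a system of local constraints
with area $O(k^2)$ in which, for a no-instance, $\Omega(k)$ constraints must be violated.
The known PCP theorems have too much overhead for this, as the $\Theta(k^2)$ bits of the input already fill the
available area.

A natural idea is to replace the given equations by $\Theta(k)$ random combinations of them, and to
take a union bound over all ways of cheating. The obstacle is that $f$ violations can be placed in
$k^{\Theta(f)}$ ways, so the union bound stops working at $f=\Theta(k/\log k)$. We overcome this by adding
tests on all scales. For each $\ell$, we test the boundaries of rectangles in a grid of mesh~$2^\ell$.
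The tests are so thin that all scales together enlarge the array by only a constant factor, and they
guarantee that at most $\ell^2$ violations in such a rectangle have no effect outside it. The violations that do matter
must then be crowded on every scale. A quadtree describes such a set with $O(1)$ bits per violation,
instead of $\Theta(\log k)$ bits, and now the union bound works.

Several ingredients have earlier sources. Protecting an array computation by checksums goes back to Huang and
Abraham~\cite{HA}. Removing isolated clusters of faults scale by scale is due to G\'acs~\cite{Gacs}; see also
\cite{DRS,BH}. These multi-scale arguments are designed for random noise, whereas our faults are adversarial and we can
afford only constant overhead. For dense linear systems without any geometric restriction, a gap was obtained with linear
blow-up by Bitansky \emph{et al.}~\cite{BHIRW}. Our final step, from local constraints to points,
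follows classical ideas for Hamiltonicity~\cite{Pap,Plesnik,DR}. We give it in full, since we need it to preserve the gap.

\paragraph{A word on the model of computation.}
The points we construct have integer coordinates of $O(\log n)$ bits, and we only need the length of a tour up
to an additive error of~$1$. Hence sums of square roots cause no difficulty, and Theorem~\ref{thm:main}
holds on a Turing machine as well as on the word RAM or the real RAM. The assumed algorithm for TSP may be randomized.
Logarithms are to the base~$2$, and $k$ is assumed to be sufficiently large.

\section{A gap theorem for planar constraints}\label{sec:gap}
In this section we turn a system of linear equations into a planar system of local constraints with a large gap.
We first describe an array that verifies a solution, then add the tests, and finally show that few violations cannot
make the array accept.

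\paragraph{Notation and terminology.}
A \emph{board} is a rectangular array of square \emph{cells}. Each side of a cell carries four bits, which are shared with the
neighboring cell, and each cell has an arbitrary constraint on the sixteen bits around it. A \emph{filling}
assigns values to all bits. A cell is \emph{violated} if its constraint does not hold, and a filling is \emph{perfect}
if it violates no cell. We reduce from the following common generalization of \ssum{} and \sdec.

\defproblem{Mixed Equations}
{A vector $a\in\Z^k$, an integer $t$, and a linear system $Bz=b$ over~$\F$.}
{Is there a vector $z\in\{0,1\}^k$ with $a\cdot z=t$ over $\Z$ and $Bz=b$ over~$\F$?}

An instance is \emph{reduced} if $|t|+\sum_i|a_i|<2^k$. A standard argument lets us restrict our attention to reduced instances.
If the input length is at least $2^k$, then exhaustive search takes polynomial time. Otherwise at most $2^{2k}$
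primes divide one of the non-zero numbers $a\cdot z-t$. Hence, for a random prime $q\in[2^{3k},2^{3k+1}]$, the equation
\[
\sum_i (a_i\bmod q)\,z_i\;-\;q\sum_{0\leq e<\lceil\log(k+1)\rceil}2^e w_e\;=\;t\bmod q
\]
in Boolean variables $z_i,w_e$ has, with probability $1-2^{-\Omega(k)}$, the same solutions $z$ as the original equation.
After padding to $4k$ variables, the new instance is reduced.

From now on we fix a reduced instance. We assume that $Bz=b$ is solvable, since otherwise we can output a row of
$k$ cells with unsatisfiable constraints.

\paragraph{The base array.}
Let $m=2k$ and $K=10k$. We make three random choices.
\begin{itemize}
\item We pick a uniformly random matrix $G\in\F^{k\times k}$ and define the affine space
$\cC=\{(z,Gz)\mid Bz=b\}\subseteq\{0,1\}^m$. We extend $a$ by zeros to a vector of length~$m$.
\item For each $0\leq j<K$ we independently pick a uniformly random affine function
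$h_j(w)=\eta_j+\sum_i H_{ij}w_i$ over $\F$ that vanishes on~$\cC$. Note that for $w\notin\cC$, the value $h_j(w)$ is a uniformly random bit.
\item We pick a uniformly random integer $0\leq r<2^K$. We let $A_{ij}$ be bit $j$ of $ra_i\bmod 2^K$, and we let $T_j$ be bit $j$ of $rt\bmod 2^K$.
\end{itemize}
There are at most $2^{0.58k}$ words in $\{0,1\}^m$ of weight at most $k/10$, and a non-zero word has the
form $(z,Gz)$ with probability at most~$2^{-k}$. Hence, with probability $1-2^{-\Omega(k)}$,
\begin{equation}\label{eq:dist}
\text{any two distinct words of $\cC$ differ in more than $k/10$ positions.}
\end{equation}

The \emph{base array} has a \emph{site} $(i,j)$ for each row $0\leq i<m$ and column $0\leq j<K$. We view a site as a closed
unit square. It lies between the horizontal \emph{lines} $i$ and $i+1$, which are numbered from the top, and between the vertical lines $j$ and $j+1$.
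Its left side carries bits $x_{ij},c_{ij}$, and its top side carries bits $y_{ij},s_{ij}$. Thus its right side carries
$x_{i,j+1},c_{i,j+1}$, and its bottom side carries $y_{i+1,j},s_{i+1,j}$. The following bits on the outer boundary are constants:
\[
c_{i,0}=y_{0,j}=s_{0,j}=0,\qquad y_{m,j}=\eta_j,\qquad s_{m,j}=T_j .
\]
Given values for the other bits, the \emph{defect} of site $(i,j)$ is the triple $(\xi_{ij},\pi_{ij},\sigma_{ij})$, where
\begin{align*}
\xi_{ij}&=x_{i,j+1}-x_{ij},\\
\pi_{ij}&=(y_{i+1,j}-y_{ij}-H_{ij}x_{ij})\bmod 2,\\
\sigma_{ij}&=s_{i+1,j}+2c_{i,j+1}-s_{ij}-c_{ij}-A_{ij}x_{ij}.
\end{align*}
A defect is an element of $\{-1,0,1\}\times\F\times\{-3,\ldots,3\}$, a set of size~$42$. A \emph{pattern} is any assignment of
elements of this set to the sites.

If all defects are zero, then the $x$-bits transport a word $w\in\{0,1\}^m$ along the rows, the $y$-bits of column $j$ check
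that $h_j(w)=0$, and row $i$ adds $ra_iw_i$ modulo $2^K$ to the number formed by the $s$-bits. In particular, if $z$ solves the instance,
then $w=(z,Gz)$ extends to values for which all defects are zero.

Now consider a rectangle $R$ consisting of the sites with $i_0\leq i<i_1$ and $j_0\leq j<j_1$. Put
$d_{ij}=\sum_{j_0\leq j'<j}\xi_{ij'}$, and note that $d_{ij}=x_{ij}-x_{i,j_0}$. The \emph{syndrome} of $R$ consists of an integer $X_i$
for each of its rows, a bit $Y_j$ for each of its columns, and an integer~$Z$. They are defined by
\begin{equation}\label{eq:syn}
X_i=\sum_j\xi_{ij},\qquad Y_j=\sum_i(\pi_{ij}+H_{ij}d_{ij})\bmod 2,\qquad Z=\sum_{i,j}2^j(\sigma_{ij}+A_{ij}d_{ij}),
\end{equation}
where $i$ and $j$ range over the rows and columns of~$R$. These sums telescope, and we obtain
\begin{equation}\label{eq:bdry}
\begin{split}
X_i&=x_{i,j_1}-x_{i,j_0},\\
Y_j&=\Bigl(y_{i_1,j}-y_{i_0,j}-\sum_iH_{ij}x_{i,j_0}\Bigr)\bmod 2,\\
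Z&=\sum_j2^j(s_{i_1,j}-s_{i_0,j})+\sum_i(2^{j_1}c_{i,j_1}-2^{j_0}c_{i,j_0})-\sum_{i,j}2^jA_{ij}x_{i,j_0}.
\end{split}
\end{equation}
Thus the syndrome is determined by the defects inside $R$, but it is also a linear function of the bits on the boundary of~$R$.

\paragraph{Testing rectangles.}
For an integer $\ell\geq1$ define $\rho_\ell=(\ell^2+1)2^\ell$. A rectangle has \emph{level} $\ell$ if
its corners lie in $2^\ell\Z^2$, its side lengths are at most $2\rho_\ell$, and it does not touch the outer boundary of the array.
(A rectangle can have several levels, and it will be tested once for each.) We cannot afford to check the whole syndrome of such a rectangle. When there are few defects,
a very short fingerprint is enough.

\begin{lemma}\label{lem:tests}
For each rectangle $R$ of level $\ell$ we can compute, in $2^{O(\ell^3)}k^{O(1)}$ time, a list of $O(\ell^3)$ congruences, called \emph{tests}.
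Each test has the form $\sum_u\mu_uu\equiv0\pmod p$, where $u$ ranges over the bits on the boundary of $R$ and
$0\leq\mu_u<p\leq2^{O(\ell^3)}$. If the syndrome of $R$ is zero, then all tests hold. Conversely, if all tests hold and at most $\ell^2$ sites
of $R$ have a non-zero defect, then the syndrome of $R$ is zero.
\end{lemma}
\begin{proof}
The rectangle has $2^{O(\ell)}$ sites, so there are $2^{O(\ell^3)}$ patterns on $R$ with at most $\ell^2$ non-zero entries.
We list the syndromes that they give in~\eqref{eq:syn}, and call these the candidates.

For any set of non-zero vectors over $\F$ there is a linear form that is non-zero on at least half of them, and it can be found by the method of
conditional expectations. Hence we can find $O(\ell^3)$ linear forms such that, for every candidate with $(X\bmod2,Y)\neq0$, at least one of
the forms is non-zero on this vector. We test that each of these forms vanishes.

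For each candidate, $Z/2^{j_0}$ is an integer of absolute value $2^{O(\rho_\ell)}$. If it is non-zero, it has $2^{O(\ell)}$ prime divisors.
So there is an odd prime $p\leq 2^{O(\ell^3)}$ that divides none of the non-zero values of $Z$. We test that $Z\equiv0\pmod p$.

By~\eqref{eq:bdry}, all tests have the required form. If they hold and the syndrome is a candidate, then $Y=0$ and $Z=0$,
and every $X_i$ is even. Since $X_i$ is a difference of two bits, it is zero.
\end{proof}

Next we place the base array and all tests on one board. It is important that a test can be disabled only by a violation close to the
boundary of its rectangle.

\begin{lemma}\label{lem:board}
We can construct in $2^{O(\log^3k)}$ time a board with $O(k)$ rows and columns that is partitioned into \emph{blocks}, one for each site.
Every filling induces values for the bits of the base array. Call a site \emph{faulty} if its block contains a violated cell. Then:
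\begin{enumerate}
\item[(i)] a site that is not faulty has defect zero;
\item[(ii)] if no faulty site touches the boundary of a rectangle of level $\ell$, then its tests hold;
\item[(iii)] any values for which all defects are zero are induced by a perfect filling.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with one cell per site, whose constraint says that the defect is zero. We then insert new columns along the interior vertical lines and
new rows along the interior horizontal lines, as specified below. The bits $x,c$ are copied unchanged through the new columns, and the bits $y,s$ through the new
rows. The block of site $(i,j)$ consists of its original cell, the new cells immediately to its right (at line $j+1$), those immediately below it (at line $i+1$),
and those at the crossing of these two lines. The induced values are the ones on the left and top sides of the original cells, together with those on the
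right side of the last column. This gives~(i).

Consider a test $\sum_u\mu_uu\equiv0\pmod p$ of a rectangle $R$ of level $\ell$, and let $M$ be the number of bits on the boundary of $R$.
Fix $\beta_\ell=O(\ell^3)$ such that $2^{\beta_\ell}>2pM$ for all tests of this level. We implement the test by a \emph{ring} of $\beta_\ell$ concentric
closed tracks, which run along the boundary of $R$ in the new rows and columns. Each track carries one bit, so that the ring carries a number modulo $2^{\beta_\ell}$.

The ring crosses an original row or column at $M/2$ places. At each of these places, the $\beta_\ell$ cells of the crossing form a ripple-carry adder, which adds
$\mu_uu+\mu_{u'}u'$ to the number on the ring. Here $u,u'$ are the two bits that are being copied through these cells. In addition, for $0\leq e<\lceil\log M\rceil\leq M/2$,
the $e$-th adder subtracts $2^epw_e$, where $w_e$ is a free bit that is copied along the adder. Thus the addend is one of eight constants, selected
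by three bits that all cells of the adder can see. Everywhere else the tracks copy their bits.

Since the ring is closed, it can be filled without violation if and only if $\sum_u\mu_uu-pw\equiv0\pmod{2^{\beta_\ell}}$ for some integer $0\leq w<2^{\lceil\log M\rceil}$.
The left-hand side has absolute value less than $2pM$, so the congruence is an equality. Hence the ring can be filled if and only if the test holds
for the bits that it reads. The ring lies in blocks of sites that touch the boundary of~$R$. If these are not faulty, then the ring has no violation and
it reads the induced values. This proves (ii), and (iii) follows as well.

It remains to find room for the rings. Put two rectangles of level $\ell$ in the same \emph{class} if they differ by a translation in $4\rho_\ell\Z^2$.
There are $O(\ell^8)$ classes, and the rectangles in one class are pairwise disjoint. For each class and each of the $O(\ell^3)$ positions in the list of tests,
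we insert $\beta_\ell$ consecutive columns at every interior vertical line whose index is a multiple of $2^\ell$. We do the same for the rows. Each ring uses the rows and columns that belong to its class and
position. Tracks may then cross, but no two tracks use the same side of a cell. Hence a side carries either one track bit, or two bits of the base array together with a carry
and a free bit. The total number of new columns is at most
\[
\sum_{\ell\geq1}\frac{K}{2^\ell}\cdot O(\ell^{8}\cdot\ell^3\cdot\ell^3)=O(K),
\]
and the same holds for the rows. There are polynomially many rectangles, all of level at most $\log m$, so the time bound follows from Lemma~\ref{lem:tests}.
\end{proof}

\paragraph{Discarding violations that have no effect.}
Fix a filling of this board. Call a rectangle \emph{light} if, for some $\ell$, it has level $\ell$, it contains at most $\ell^2$ faulty sites, and no faulty site
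touches its boundary. By Lemmas~\ref{lem:tests} and~\ref{lem:board}, every light rectangle has syndrome zero. Let $U$ be the set of all sites that lie in a light rectangle.
The \emph{residual pattern} $(\xi',\pi',\sigma')$ is obtained from the defects by setting them to zero on~$U$.

For a word $x\in\{0,1\}^m$ and a pattern $(\xi',\pi',\sigma')$, we define vectors $x^{(0)},\ldots,x^{(K)}\in\Z^m$ by
\begin{equation}\label{eq:virtual}
x^{(j)}_i=x_i+\sum_{j'<j}\xi'_{ij'} .
\end{equation}
The next lemma says that the residual pattern alone explains why the array accepts.

\begin{lemma}\label{lem:residual}
Let $x=(x_{i,0})_i$ be the word on the left side of the array, and let $(\xi',\pi',\sigma')$ be the residual pattern. Then $x^{(j)}\in\{0,1\}^m$ for all~$j$, and
\begin{align}
h_j(x^{(j)})&\equiv\sum_i\pi'_{ij}\pmod 2\qquad\text{for all }0\leq j<K,\label{eq:par}\\
\sum_{i,j}2^j\bigl(A_{ij}x^{(j)}_i+\sigma'_{ij}\bigr)&\equiv rt\pmod{2^K}.\label{eq:sum}
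\end{align}
\end{lemma}
\begin{proof}
Light rectangles can overlap, so we first need the following.

\myclaim{If two light rectangles have a site in common, then their intersection is light.}
{Let $R$ and $R'$ be light with levels $\ell\leq\ell'$. The corners of $R\cap R'$ lie in $2^\ell\Z^2$. Since $R\cap R'\subseteq R$, it has level $\ell$ and contains at most $\ell^2$
faulty sites. Its boundary lies in the union of the boundaries of $R$ and $R'$, so no faulty site touches it.}

For a set $V$ of sites, set the defects outside $V$ to zero and apply the formulas~\eqref{eq:syn} to the whole array. Call the result the \emph{effect} of $V$.
The effect is additive over disjoint sets, with values in $\Z^m\times\F^K\times\Z$.

A light rectangle $R$ has effect zero. Indeed, in each of its rows the sum $d_{ij}$ is zero to the left of $R$. It is also zero to the right of $R$, because $X_i=0$. The remaining
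terms form the syndrome of $R$, which is zero. By the claim and inclusion--exclusion, $U$ has effect zero. Hence the syndrome of the whole array is equal to the effect of
the complement of $U$. Writing the former as in~\eqref{eq:bdry} and the latter as in~\eqref{eq:syn}, we get
\begin{align*}
\eta_j-\sum_iH_{ij}x_i&\equiv\sum_i\bigl(\pi'_{ij}+H_{ij}(x^{(j)}_i-x_i)\bigr)\pmod2,\\
\sum_j2^jT_j+2^K\sum_ic_{i,K}-\sum_{i,j}2^jA_{ij}x_i&=\sum_{i,j}2^j\bigl(\sigma'_{ij}+A_{ij}(x^{(j)}_i-x_i)\bigr).
\end{align*}
These equations give~\eqref{eq:par} and~\eqref{eq:sum}.

Finally, we show by induction on $j$ that $x^{(j)}_i$ is a bit. If $(i,j)\in U$, then $x^{(j+1)}_i=x^{(j)}_i$. Otherwise every light rectangle that meets row $i$ lies
entirely to the left or entirely to the right of $(i,j)$. Inclusion--exclusion over those on the left shows that the values $\xi_{ij'}$ with $j'<j$ and $(i,j')\in U$ sum to zero.
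Thus $x^{(j+1)}_i=x_i+\sum_{j'\leq j}\xi_{ij'}=x_{i,j+1}$, which is a bit.
\end{proof}

There are $k^{\Theta(k)}$ ways to place $k/200$ violations on the board. We now show that they lead to far fewer residual patterns.

\begin{lemma}\label{lem:count}
There is a family $\cD$ of at most $2^k$ patterns, each with at most $k/200$ non-zero entries, that contains the residual pattern of every filling with at most $k/200$ violated cells.
The family depends only on $k$; in particular, it does not depend on the random choices.
\end{lemma}
\begin{proof}
Consider a filling with $f\leq k/200$ faulty sites, and let $F$ be the set of faulty sites outside~$U$. The residual pattern is zero outside~$F$.
The \emph{$\ell$-neighborhood} of a site $(i,j)$ is the set of all $(i',j')\in\Z^2$ with $|i-i'|\leq\rho_\ell$ and $|j-j'|\leq\rho_\ell$.

\myclaim{Let $(i,j)\in F$ and $\ell\geq1$. If the $\ell$-neighborhood of $(i,j)$ is contained in the array, then it contains more than $\ell^2$ faulty sites.}
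{Suppose it contains at most $\ell^2$ faulty sites. Consider the $\ell^2+1$ largest multiples of $2^\ell$ that are at most $j$, viewed as vertical lines.
A site touches at most one of these lines, so some line $j_0$ among them is touched by no faulty site of the neighborhood. In the same way we find a line $j_1\geq j+1$ and
horizontal lines $i_0\leq i$ and $i_1\geq i+1$. Every site that touches the rectangle bounded by these four lines lies in the neighborhood. Hence this rectangle has level $\ell$ and is light.
It contains $(i,j)$, which contradicts $(i,j)\notin U$.}

Enclose the array in a square of side length $2^{h^*}$ with $K\leq2^{h^*}<2K$, sharing its top left corner, and consider the quadtree on this square. For $0\leq h\leq h^*$, let $N_h$ be the number of
quadtree squares of side length $2^h$ that contain a site of $F$. Trivially $N_h\leq f$.

Now let $h\geq13$ and $\ell=\lfloor h/2\rfloor$, so that $\rho_\ell\leq2^h$. Let $Q$ be a square counted by $N_h$, and let $3Q$ be the union of $Q$ and the eight squares of the same size around it.
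By the claim, either $3Q$ is not contained in the array, or it contains more than $\ell^2$ faulty sites. The squares of the first kind lie in three rows and three columns of squares,
so there are at most $6\lceil K/2^h\rceil\leq12K/2^h$ of them. There are at most $9f/\ell^2$ squares of the second kind. Therefore
\[
\sum_hN_h\;\leq\;13f+\sum_{h\geq13}\left(\frac{9f}{\lfloor h/2\rfloor^2}+\frac{120k}{2^h}\right)\;\leq\;17f+0.03k\;<\;k/6 .
\]
We describe the residual pattern by traversing these squares in depth-first order. For an internal square we write four bits that say which of its children contain a site of~$F$, and for a site
we write its defect using six bits. The description has fewer than $k$ bits. So we can let $\cD$ consist of all patterns with at most $k/200$ non-zero entries that have
such a description of fewer than $k$ bits.
\end{proof}

\paragraph{The gap.}
We can now prove the main result of this section.

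\begin{theorem}\label{thm:gap}
Given a reduced instance of \textsc{Mixed Equations} with $k$ variables, we can construct a random board with $O(k)$ rows and columns such that
\begin{enumerate}
\item[(i)] if the instance has a solution, then the board has a perfect filling;
\item[(ii)] otherwise, with probability $1-2^{-\Omega(k)}$, every filling violates more than $k/200$ cells.
\end{enumerate}
The construction takes $2^{O(\log^3k)}$ time, in addition to time polynomial in the input length.
\end{theorem}
\begin{proof}
We take the board of Lemma~\ref{lem:board}. Part~(i) follows from Lemma~\ref{lem:board}(iii).

Suppose that there is no solution, and fix $G$ such that~\eqref{eq:dist} holds. By Lemmas~\ref{lem:residual} and~\ref{lem:count}, a filling with at most $k/200$ violated cells yields a word $x\in\{0,1\}^m$ and a
pattern in $\cD$ such that all $x^{(j)}$ are in $\{0,1\}^m$ and \eqref{eq:par} and~\eqref{eq:sum} hold. There are at most $2^{3k}$ pairs of a word and a pattern in $\cD$.
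It therefore suffices to show that a fixed pair, with all $x^{(j)}$ in $\{0,1\}^m$, satisfies \eqref{eq:par} and~\eqref{eq:sum} with probability at most~$2^{-4k}$.

Let $J=\{0\leq j<K\mid x^{(j)}\notin\cC\}$. This set does not depend on $r$ or on the functions $h_j$.

First assume that $|J|\geq4k$. The values $h_j(x^{(j)})$ for $j\in J$ are independent uniform bits, so \eqref{eq:par} holds with probability at most~$2^{-4k}$.

Now assume that $|J|<4k$, so that some column is not in $J$. Any two of the words $x^{(j)}$ differ in at most $k/200$ positions. By~\eqref{eq:dist}, the words $x^{(j)}$ with $j\notin J$ are
all equal to the same word $w\in\cC$. The first half of $w$ satisfies the system over $\F$ but is not a solution. Hence $\Delta=a\cdot w-t$ is non-zero, and $|\Delta|<2^k$ because the instance is reduced.
Equation~\eqref{eq:sum} becomes
\begin{equation}\label{eq:final}
r\Delta\equiv-E-\sum_{i,j}2^j\sigma'_{ij}\pmod{2^K},\qquad\text{where } E=\sum_{j\in J}2^j\sum_iA_{ij}\bigl(x^{(j)}_i-w_i\bigr).
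\end{equation}
The number $E$ depends on $r$, but it has few possible values.

\myclaim{There is a set of at most $2^{5k}$ integers that contains $E$ for every choice of the bits $A_{ij}$.}
{Partition $J$ into maximal intervals. Consider such an interval $\{u,\ldots,u+v-1\}$, and let $g$ be the number of non-zero values $\xi'_{ij}$ with $u-1\leq j\leq u+v-1$.
At least one of $u-1$ and $u+v$ is a column outside $J$. So for every $j$ in the interval, $x^{(j)}$ differs from $w$ in at most $g$ positions; in particular, $g\geq1$.
The interval thus contributes to $E$ the product of $2^u$ and an integer of absolute value less than $g2^v$. This leaves at most $2g2^v\leq2^{g+v}$ possibilities.
The column ranges used for different intervals are disjoint, so $E$ has at most $2^{k/200+|J|}\leq2^{5k}$ possible values.}

For each value in this set, at most $\gcd(\Delta,2^K)<2^k$ choices of $r$ satisfy the congruence in~\eqref{eq:final}. Hence~\eqref{eq:sum} holds with probability at most
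$2^{5k}\cdot2^k/2^{10k}=2^{-4k}$.
\end{proof}

\section{A lower bound for TSP}\label{sec:tsp}
In this section we convert a board into a point set, in such a way that every violated cell costs a constant amount of tour length.

\begin{theorem}\label{thm:points}
Given a board with $N$ cells, we can compute in polynomial time a set $P\subset\Z^2$ of $O(N)$ points and an integer $L=O(N)$ such that
\begin{enumerate}
\item[(i)] if the board has a perfect filling, then $P$ has a tour of length $L$;
\item[(ii)] if $P$ has a tour of length at most $L+\Delta$, then the board has a filling with $O(\Delta)$ violated cells.
\end{enumerate}
\end{theorem}

We go from the board to a plane formula, then to a plane graph in which a tree has to be selected, and then to points. Each step is carried out cell by cell, and only finitely many
different pictures can arise in a cell.

\paragraph{The formula.}
We express the constraint of a cell by a formula in conjunctive normal form with at most three literals per clause. It has a variable for each of the sixteen bits of the cell, and it may have auxiliary variables.
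We make its incidence graph connected by adding clauses $(u\vee v\vee w)$, where $w$ is a new variable. We draw this graph inside the cell, with the sixteen variables along the sides,
and remove all crossings using Lichtenstein's crossover formula~\cite{Lichtenstein}. Finally, if variables $u$ and $v$ in neighboring cells stand for the same bit, then we add the clauses
$(u\vee\neg v)$ and $(\neg u\vee v)$.

The result is a formula $\Phi$ of size $O(N)$ with a connected plane incidence graph of bounded degree. A perfect filling gives a satisfying assignment. Conversely, an assignment
that falsifies $f$ clauses gives a filling with $O(f)$ violated cells. To see this, read each bit from one of its variables. A cell can then be violated only if a clause inside it or on one of its sides is false.

\paragraph{Switches and islands.}
In the incidence graph of $\Phi$, subdivide the edge of every positive occurrence by a \emph{helper} vertex, and call the resulting plane graph $I$. We build from $I$ a plane bipartite graph $\Gamma$,
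whose vertices are \emph{switches} and \emph{islands}. A switch can be on or off.
\begin{itemize}
\item Each variable and each helper becomes a switch.
\item Each clause becomes an island, with a new adjacent switch for each incident edge of $I$. Now every edge of $I$ has a switch at both ends.
\item Each edge of $I$ is replaced by an \emph{inverter}. This consists of three islands, drawn side by side, each of which is adjacent to the two switches at the ends of the edge. We speak of one middle island and two outer islands.
\item At each vertex of $I$ of degree at least two, and in each angle between two consecutive edges, we add a \emph{free} switch. It is adjacent to the two outer islands that face this angle.
\end{itemize}
We say that an inverter is \emph{correct} if exactly one of its two switches is on, and that a clause island is \emph{correct} if at least one of its switches is on. If the inverters between a variable and a clause are correct,
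then the switch at the clause has the value of the corresponding literal.

\begin{lemma}\label{lem:tree}
If $\Phi$ is satisfiable, then the switches can be set so that the islands and the switches that are on induce a tree in~$\Gamma$.
\end{lemma}
\begin{proof}
Set the variable switches according to a satisfying assignment, and set the other non-free switches so that all inverters are correct. Then all clause islands are correct.

With all free switches off, the induced graph is a forest. Indeed, the islands of the inverters are leaves, and removing them leaves isolated switches and stars centered at the clause islands.

With all free switches on, the induced graph is connected. The three islands of an inverter are joined through one of its switches, the inverters around a vertex of $I$ are joined by free switches, and $I$ is connected.
Moreover, every switch that is on is adjacent to an island of an inverter, and every clause island is adjacent to such a switch.

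A free switch has degree two, so it acts as an edge between two islands. Hence we can extend the forest to a tree by turning on some of the free switches.
\end{proof}

\paragraph{The point set.}
Replace each switch of degree $q\geq2$ by a polygon with $2q$ vertices, each island by a small disk, and each edge of $\Gamma$ by a thin band from the disk to an edge of the polygon. The bands are attached to every
second edge of the polygon, and we call these edges \emph{ports}. The boundary of the union of an island and its bands consists of ports and of curves that join polygon vertices. We call these curves \emph{strands}.
Every polygon vertex is the end of exactly one strand.

We draw the polygons and strands with integer vertices, as follows. The polygon of a switch of degree $q$ is a translate of the one with vertices
\[
(10e,0)\ \text{ and }\ (10e,16)\ \text{ for }0\leq e\leq q-2,\qquad(-6,8),\qquad(10(q-2)+6,\,8).
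\]
All its edges have length~$10$. Strands leave it downwards from the bottom vertices, upwards from the top vertices, and horizontally outwards from the two remaining vertices.
Each strand is a path of axis-parallel segments of length at least~$30$. Any two segments that are not consecutive on a strand are at distance at least~$10$. A polygon is at distance at least~$20$ from all other polygons and from all segments that do not start
at one of its vertices.

Any plane drawing can be brought into this form at a sufficiently large scale. All interior sides of cells are crossed by strands in the same manner, and there are finitely many pictures of a cell. So we can fix, once and for all, a drawing of each
picture in a square of the same constant size, with the strands crossing the sides at standard positions.

Every integer that is at least $30$ is a sum of sixes and sevens. We can therefore subdivide each segment into \emph{steps} of length $6$ or~$7$. Let $P$ consist of the polygon vertices and all endpoints of steps.
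Let $L$ be the total length of the strands plus half the total perimeter of the polygons. Then $|P|=O(N)$ and $L=O(N)$. The distances in $P$ have the following two properties.
\begin{itemize}
\item (D1): A point in the interior of a strand is at distance $6$ or $7$ from its two neighbors on the strand, and at distance at least $8$ from all other points. (At a bend we use that $6\sqrt2>8$.)
\item (D2): A polygon vertex is at distance $6$ or $7$ from its neighbor on its strand, at distance $10$ from its two neighbors on the polygon, and at distance at least $11$ from all other points.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
If the board has a perfect filling, set the switches as in Lemma~\ref{lem:tree}. Take the union of all disks, all bands, and the polygons of the switches that are on. This region is a thickened tree, so its boundary is a single closed curve.
The curve consists of all strands, the ports of the switches that are off, and the non-port edges of the switches that are on. It is a tour of $P$ of length~$L$, which proves~(i).

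Now consider any tour of $P$. Call a point in the interior of a strand \emph{regular} if both its tour edges are steps. Call a polygon vertex \emph{regular} if one of its tour edges is a step and the other is a polygon edge.
Let $\tau(p)$ be the sum of the distances from $p$ to its two nearest neighbors, and note that $L=\frac12\sum_{p\in P}\tau(p)$. By (D1) and (D2), the two tour edges at $p$ have total length $\tau(p)$ if $p$ is regular, and
at least $\tau(p)+1$ otherwise. Hence a tour of length at most $L+\Delta$ has at most $2\Delta$ irregular points, and (ii) follows from the next claim.

\myclaim{If a tour has $u$ irregular points, then $\Phi$ has an assignment that falsifies $O(u)$ clauses.}
{If all vertices of a polygon are regular, then the tour uses either exactly its ports or exactly its other edges. We set the switch to off in the first case and to on in the second case. The remaining switches are set arbitrarily.

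Consider an inverter or a clause island, and suppose that all points on its strands and on the polygons of its switches are regular. We show that it is correct.
If all switches of a clause island are off, then the tour contains the closed curve around this island and its bands. If both switches of an inverter are off, then the same happens for its middle island.
If both switches of an inverter are on, then the tour contains the boundary of the face between its middle island and an outer island, which consists of two strands and two non-port edges.
In each case the tour contains a cycle that misses some point of $P$, and this is impossible.

Every point is relevant for $O(1)$ inverters and clause islands, so only $O(u)$ of them are incorrect. Give each variable the value of its switch. A clause is true if its island and the inverters on its edges are correct, and every inverter belongs to only one clause.}
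\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both problems are special cases of \textsc{Mixed Equations}; for \sdec{} we take $a=(1,\ldots,1)$. We pass to a reduced instance with $4k$ variables, and apply Theorems~\ref{thm:gap} and~\ref{thm:points}.
This gives a set $P$ of $n=O(k^2)$ points and a number $L\leq c_1k^2$. For a yes-instance, $P$ has a tour of length $L$. For a no-instance, with probability $1-2^{-\Omega(k)}$, all tours are longer than $L+c_2k$.
Here $c_1$ and $c_2$ are positive absolute constants.

Let $\eps=c_2/(2c_1k)$. For a yes-instance, a $(1+\eps)$-approximate tour has length at most $L+c_2k/2$. Its length, computed up to an additive error of $1$, thus tells us the answer.
Since $\sqrt n=O(k)$ and $1/\eps=O(k)$, either of the assumed algorithms finds such a tour in $2^{O(\delta k)}k^{O(1)}$ time. The time $2^{O(\log^3k)}\lambda^{O(1)}$ for the reduction is absorbed in the stated bound.
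\end{proof}

\begin{remark}
For exact algorithms no gap is needed, and we can add a third problem to Theorem~\ref{thm:main}, namely \textsc{Max Cut} on $k$-vertex graphs of arbitrary density.
Let row $i$ and column $i$ of a $k\times k$ board both carry the side of vertex $i$, with equality checked on the diagonal. Cell $(i,j)$ then knows whether $ij$ is a cut edge.
We add up these bits along a quadtree. For a square of side length $2^\ell$, the adder and its wires fit in $O(\ell)$ rows and columns inserted along the midlines of the square. This adds
$\sum_\ell O(\ell k/2^\ell)=O(k)$ rows and columns. We compare the total with the target value and apply Theorem~\ref{thm:points}.
\end{remark}

\section{Other planar problems}
Theorem~\ref{thm:gap} is not specific to TSP. It applies to every planar problem that can encode a board with constant overhead and with a constant penalty per violated cell. We give three examples.
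In each of them, the separator-based exact algorithms~\cite{LT,DPBF} and the approximation schemes of Baker~\cite{Baker} and Klein~\cite{Klein} have the optimal exponent up to a constant factor, under the assumption of Theorem~\ref{thm:main}.

\begin{corollary}
Theorem~\ref{thm:main} remains true if \etsp{} is replaced by \textsc{Independent Set} or \textsc{Vertex Cover} in planar graphs with $n$ vertices, or by TSP in the shortest-path metric of an unweighted planar graph with $n$ vertices.
\end{corollary}
\begin{proof}
In each case it suffices to construct a graph of size $O(N)$ and a target value of size $O(N)$ with the two properties of Theorem~\ref{thm:points}.

For \textsc{Independent Set}, replace each variable of $\Phi$ with $q$ occurrences by a cycle of length $2q+2$, whose vertices are labeled true and false alternately. Replace each clause by a clique with one vertex per literal.
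Join each literal to a vertex on the cycle of its variable whose label makes the literal false. If we use distinct vertices in the cyclic order of the occurrences, then the graph is planar.
An independent set contains at most half of each cycle and at most one vertex of each clique. Let $\alpha$ be the sum of these bounds. It is attained if $\Phi$ is satisfiable.
An independent set of size $\alpha-\Delta$ falls short in at most $\Delta$ cycles and cliques. Each of the other cycles defines a truth value, and a clause is true unless its clique or one of its cycles falls short.
So $O(\Delta)$ clauses are false. Taking complements gives the result for \textsc{Vertex Cover}.

For TSP, take the planar graph on $P$ whose edges are the steps and the polygon edges. A perfect filling gives a Hamiltonian cycle. Given a closed walk of length $|P|+\Delta$ that visits all vertices, list the vertices in the
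order of their first visit. In the resulting tour at most $\Delta$ pairs of consecutive vertices are non-adjacent, so at most $2\Delta$ points lie in such a pair. Any other irregular point is a polygon vertex that does not use its step, and
then its neighbor on the strand lies in such a pair. Hence there are at most $4\Delta$ irregular points, and the claim in the proof of Theorem~\ref{thm:points} applies.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
We have shown that the exponents $\sqrt n$ and $1/\eps$ for \etsp{} in the plane survive the refutation of ETH, provided that \ssum{} or \sdec{} requires exponential time.

An assumption other than SH seems unavoidable. Suppose that a reduction could decide formulas of length $\lambda$ in $2^{O(\lambda^{1-\alpha})}$ time when a call to a TSP algorithm on $n$ points is charged
$2^{\sqrt n/\log n}$. Then every call would have $\sqrt n=O(\lambda^{1-\alpha}\log\lambda)$, and answering the calls with the algorithm of~\cite{BBKK} would already refute SH in the real-RAM model used there.

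The main open problem is the case $d\geq3$. To obtain the exponent $n^{1-1/d}$, an instance with $k$ variables has to be encoded with $O(k^{d/(d-1)})$ points. Our reduction spends a point on each of the $\Theta(k^2)$ bits of the input, so it cannot do this.
We know neither a tight lower bound from a comparably standard assumption, nor an algorithm with running time $2^{o(n^{1-1/d})}$. It would also be interesting to know whether every board, and not only one that verifies linear equations,
can be given a gap with constant overhead. This would turn any approximation scheme with running time $2^{o(1/\eps)}n^{O(1)}$ into an algorithm that solves all $k\times k$ boards exactly in $2^{o(k)}$ time.

\end{document}
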